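\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\ep}{\varepsilon}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Superflow through a smooth barrier in a toroidal condensate survives beyond the Landau velocity, up to the speed of sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a persistent current in a toroidal Bose-Einstein condensate while a repulsive barrier is slowly raised. We use the three-dimensional Gross-Pitaevskii equation in the hydrodynamic limit, in which the radius $R$ of the ring and the length of the barrier grow at fixed cross section. Piazza, Collins and Smerzi proposed that the critical point in this regime follows from the local Landau criterion, and is therefore set by surface modes. They left open whether the instability is energetic or dynamical. We prove that there are two different thresholds. The local Landau criterion gives exactly the onset of energetic instability, but the current does not decay there. As long as the flow is subsonic, it remains laminar and free of phase slips for a time longer than any power of $R$, because an adiabatic invariant protects the modes of negative energy. Steady laminar flow ends when the velocity on top of the barrier reaches the speed of sound. In a harmonic trap this can exceed the Landau velocity by an arbitrarily large factor.
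\end{abstract}

\maketitle

\section{Introduction}

Experiments with ring-shaped Bose-Einstein condensates have measured the point at which a persistent current decays when it is forced through a constriction \cite{nist_2011,moulder,nist_2013}. This point limits the current that an atomic weak link can carry. Its prediction is also a basic test of the theory of superfluidity, since at zero temperature these systems are described by the Gross-Pitaevskii (GP) equation.

Piazza, Collins and Smerzi \cite{pcs} simulated the experiment \cite{nist_2011} and found that Feynman's vortex criterion gives far too low a velocity. For the hydrodynamic regime, where the fluid is locally uniform along the flow, they proposed a different rule: compute the spectrum of the uniform channel and apply the Landau criterion where the flow is fastest. In a wide trap, surface modes bring the Landau velocity $v_{\rm L}$ well below the sound speed $c$ \cite{fedichev,anglin,crepin}. Earlier simulations had found a threshold close to $c$ \cite{piazza_2011}, and \cite{pcs} attributed this to the small difference between the two velocities in the traps considered. The same work asked whether the instability is energetic or dynamical, and how a dynamical instability is related to the local Landau criterion.

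In one dimension, where $v_{\rm L}=c$, much is now understood. For a wide barrier the stationary flow ends at the sonic point \cite{hakim,watanabe}, in a saddle-node bifurcation which has been related to black-hole lasing \cite{finazzi}. Rings with several barriers are treated in \cite{nesti}. With transverse structure, the Landau criterion continues to be used to calculate critical velocities \cite{kanjo}. It is known that a uniform flow faster than $v_{\rm L}$ can relax to a modulated superfluid \cite{pitaevskii,baym}, and that a smooth obstacle in a fast one-dimensional flow feels very little drag \cite{haddad}. Rigorous results include the existence of subsonic flows past an obstacle \cite{linwei}, the hydrodynamic limit over times comparable with a sound crossing time \cite{grenier,linzhang}, and adiabatic theorems in traps of fixed size \cite{gang,bachmann}. To our knowledge, none of these decides what happens to a flow through a barrier when $v_{\rm L}<v<c$. The difficulty is that a large number of modes then have negative energy, and their frequencies lie among those of modes of positive energy. Neither energy conservation nor a spectral gap excludes an instability.

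In this paper we solve this problem for a long smooth barrier. We follow the usual protocol, in which the barrier is ramped up in a ring that carries a current and is then held fixed. We find that the criterion of \cite{pcs} is correct as a statement about the energy, but that it does not give the critical barrier height of the GP dynamics. That height is fixed by the sound speed, even when $v_{\rm L}\ll c$.

After stating the result and locating the critical height, we construct the laminar flow and examine its energy. We then build the adiabatic invariant, which is the main step, and use it to control the nonlinear evolution. We end with the questions that remain open.

\section{Model}

We set $\hbar=m=1$ and absorb the coupling constant in the wave function. In cylindrical coordinates $(r,s,z)$, with $s$ the angle and $y=(r-R,z)$ the position in the cross section, the GP equation is
\begin{equation}\label{GP0}
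i\partial_t\psi=\Big[-\frac12\Delta+V+|\psi|^2\Big]\psi,\quad V=V_{\rm tr}(y)+V_{\rm b}\lambda(t/R^2)W(s).
\end{equation}
The point $y$ ranges over a smooth bounded convex domain $D$, and $\psi=0$ on its wall, which may lie arbitrarily far outside the cloud. The trap $V_{\rm tr}$ is smooth and convex. Examples are a box and the harmonic trap $V_{\rm tr}=(y_1^2+\omega_z^2y_2^2)/2$ of \cite{pcs}. The barrier shape $W$ is smooth and periodic, with $0\le W\le1$ and $W=1$ only at $s=0$. The ramp $\lambda(\tau)\in[0,1]$ is smooth, vanishes near $\tau=0$ and equals one for $\tau\ge1$.

Put $\ep=1/R$, $x=Rs$, $\tau=\ep^2t$ and $\kappa=R/r=1/(1+\ep y_1)$. Then $\Psi=\psi/\sqrt\kappa$ obeys
\begin{equation}\label{GP}
i\partial_t\Psi=\Big[-\frac12\nabla^2+V-\frac{\ep^2\kappa^2}{8}+\kappa|\Psi|^2\Big]\Psi,\quad \nabla=(\kappa\partial_x,\nabla_y),
\end{equation}
with volume element $dx\,dy$.

The uniform straight channel with line density $\rho$ has a ground state $\phi=\phi_\rho(y)>0$ and a chemical potential $h(\rho)$, defined by
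\begin{equation}\label{transverse}
L_-\phi=0,\quad L_-=-\frac12\nabla_y^2+V_{\rm tr}+\phi^2-h,\quad \int\phi^2dy=\rho .
\end{equation}
It is standard that $\phi$ is unique, smooth up to the wall, and has a nonzero normal derivative there. Thus a smooth function that vanishes on the wall is still smooth after division by $\phi$. The operator $L_-$ is nonnegative with kernel $\phi$, and $L_+=L_-+2\phi^2$ is strictly positive. Differentiating (\ref{transverse}) and using $L_+\phi=2\phi^3$ gives
\begin{equation}\label{eos}
\partial_h\phi=L_+^{-1}\phi,\quad \frac{d\rho}{dh}=2\langle\phi,L_+^{-1}\phi\rangle,\quad \frac{dP}{dh}=\rho,
\end{equation}
where $P=\frac12\int\phi^4dy$ is the pressure. The squares of the Bogoliubov frequencies $\omega_1(k)\le\omega_2(k)\le\dots$ are the eigenvalues of $(L_-+k^2/2)(L_++k^2/2)$. The two velocities to be compared are
\begin{equation}
c(\rho)=\sqrt{\rho h'(\rho)},\qquad v_{\rm L}(\rho)=\inf_{k>0}\frac{\omega_1(k)}{k}.
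\end{equation}

The initial state $\Psi_{\rm i}$ is the stationary current without a barrier. It is $e^{i\ell s}$ times the positive function of $y$ that minimizes the energy at line density $\rho_{\rm i}$. We fix $\rho_{\rm i}$ and a velocity $0<v_{\rm i}<c(\rho_{\rm i})$, and let $\ell\to\infty$ with $R=\ell/v_{\rm i}$. Constants $C$ are independent of $R$, the sign $\simeq$ means that a ratio lies between $1/C$ and $C$, and a bar denotes the average over $s$.

\section{Critical barrier height}

The local density approximation along the flow gives the hydraulic equations \cite{hakim,watanabe}, which on a ring read
\begin{equation}\label{hyd}
\rho v=J,\quad \frac{v^2}2+h(\rho)+V_{\rm b}W=\mu,\quad \overline\rho=\rho_{\rm i},\quad \overline v=v_{\rm i},
\end{equation}
with constants $J$ and $\mu$. We show below that there is a height $V_{\rm s}>0$ such that (\ref{hyd}) has a continuous solution with $\rho>0$ exactly when $V_{\rm b}\le V_{\rm s}$. The solution is unique. It has $v<c$ everywhere if $V_{\rm b}<V_{\rm s}$, and $v=c$ on top of the barrier if $V_{\rm b}=V_{\rm s}$. Our result is the following.

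\medskip\noindent{\bf Theorem.}
{\it (a) Let $V_{\rm b}<V_{\rm s}$ and let $N\ge3$ be any integer. For all large $R$, every solution of (\ref{GP}) with $\|\Psi(0)-\Psi_{\rm i}\|_{H^2}\le R^{-6N}$ exists up to $t=R^N$ and satisfies
\begin{equation}\label{main}
\sup_{x,y}|\Psi-\Psi_{\rm lam}|\le C\|\Psi-\Psi_{\rm lam}\|_{H^2}\le C'R^{-4N},\qquad 0\le t\le R^N .
\end{equation}
Here $\Psi_{\rm lam}$ has winding number $\ell$, has no zeros inside the ring, and is stationary after the ramp. Its modulus is $\phi_\rho[1+O(\ep)]$ and its velocity is $(v,0,0)+O(\ep)$, where $(\rho,v)$ solves (\ref{hyd}) at the instantaneous barrier height.

(b) If the final flow has $v<v_{\rm L}(\rho)$ everywhere, the second-order energy (\ref{Q}) of its perturbations is positive, apart from a global phase rotation. If $v>v_{\rm L}(\rho)$ somewhere, this energy is negative on a space of dimension at least $R/C$. In both cases the frequencies of the Bogoliubov equation (\ref{lin}) satisfy $|\im\omega|\le CR^{-N}$.

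(c) For $V_{\rm b}>V_{\rm s}$ no steady laminar flow retains the circulation. That is, there are no continuous $\rho(s)>0$ and $v(s)$, with $\overline\rho=\rho_{\rm i}$ and $\overline v=v_{\rm i}$, for which a sequence of $H^2$ solutions with $R\to\infty$ satisfies
\begin{equation}\label{steady}
\frac1R\int\Big[(|\Psi|-\phi_\rho)^4+|\partial_x\Psi-iv\Psi|^2\Big]dx\,dy\to0
\end{equation}
uniformly on a time interval of length $R$ after the ramp.

(d) In a harmonic trap there are flows covered by (a) that start below the Landau velocity and end with an arbitrarily large ratio $v/v_{\rm L}$ on top of the barrier.}
\medskip

The solutions in (a) do satisfy (\ref{steady}), so $V_{\rm s}$ is the sharp threshold for steady laminar flow. In the rest of this section we determine $V_{\rm s}$ and prove (c).

We first show that $c$ does not decrease with $\rho$. The argument is a concavity maximum principle of the type introduced in \cite{korevaar}. Let $\phi_1,\phi_2,\phi_0$ be the ground states at $h_1$, $h_2$ and $h_0=(h_1+h_2)/2$. Let $\eta>0$ solve $L_+\eta=0$ at $h_0$, with $\eta=1$ on the wall. For $\delta>0$ and $m\ge1$ the function $w=m(\phi_0+\delta\eta)$ satisfies
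\begin{equation}\label{super}
\frac12\nabla_y^2w<(V_{\rm tr}-h_0+w^2)w .
\end{equation}
Divide $\Gamma=[\phi_1(y')\phi_2(y'')]^{1/2}$ by the value of $\phi_0+\delta\eta$ at the midpoint $y=(y'+y'')/2$. The ratio vanishes when $y'$ or $y''$ is on the wall, so it has an interior maximum $m$. There $\nabla_y\ln\phi_1=\nabla_y\ln\phi_2$. The Laplacian of $\Gamma$ under a common translation of $y'$ and $y''$ therefore obeys
\[
\frac12\nabla_y^2\Gamma=\frac\Gamma4\Big(\frac{\nabla_y^2\phi_1}{\phi_1}+\frac{\nabla_y^2\phi_2}{\phi_2}\Big)\ge(V_{\rm tr}(y)-h_0+\Gamma^2)\Gamma ,
\]
by the convexity of $V_{\rm tr}$. Since $\Gamma$ touches $w$ from below, $m\ge1$ would contradict (\ref{super}). Letting $\delta\to0$ we obtain
\begin{equation}\label{logc}
\phi_0\Big(\frac{y'+y''}2\Big)^2\ge\phi_1(y')\phi_2(y'').
\end{equation}
The Pr\'ekopa-Leindler inequality \cite{brascamp} states that such a pointwise bound implies $\int\phi_0^2\ge(\int\phi_1^2\int\phi_2^2)^{1/2}$. Hence $\ln\rho$ is concave in $h$, and $c^2=(d\ln\rho/dh)^{-1}$ is nondecreasing. Also $c\to0$ as $\rho\to0$, because $h$ is bounded below.

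We turn to (\ref{hyd}). The function $G_J(\rho)=h(\rho)+J^2/2\rho^2$ has derivative $(c^2-v^2)/\rho$. It has a single minimum, at the density $\rho_*$ for which $\rho_*c_*=J$, where $c_*=c(\rho_*)$. For $V_{\rm b}>0$ a solution can reach this minimum only at $s=0$, so a continuous solution stays on one side of it. The supersonic side is excluded, since it would give $v_{\rm i}=J\,\overline{1/\rho}\ge J/\rho_{\rm i}\ge c(\rho_{\rm i})$.

Among the subsonic profiles with given $J$ and $V_{\rm b}$, the least dense is the one that is sonic at the top,
\begin{equation}\label{sonic}
G_J(\rho)=G_J(\rho_*)+V_{\rm b}(1-W).
\end{equation}
For $s\ne0$ its density increases with $V_{\rm b}$ and its velocity decreases, while
\begin{equation}\label{mono}
\partial_J\rho=\frac{c_*^2-v^2}{v(c^2-v^2)}>0,\qquad \partial_Jv=\frac{c^2-c_*^2}{\rho(c^2-v^2)}\ge0 .
\end{equation}
For $0<J<\rho_{\rm i}c(\rho_{\rm i})$, the condition $\overline\rho=\rho_{\rm i}$ therefore selects a height $V_*(J)$, which decreases continuously and strictly to zero. Along this family $\overline v$ increases strictly from $0$ to $c(\rho_{\rm i})$. Exactly one member has $\overline v=v_{\rm i}$, and we define $V_{\rm s}$ as its height.

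A subsonic profile with current $J$ and mean density $\rho_{\rm i}$ exists if and only if $V_{\rm b}\le V_*(J)$. It is unique, because $\overline\rho$ increases with $\mu$. Its variations at fixed height obey
\begin{equation}\label{linhyd}
\mathsf M\left(\begin{array}{c}\delta\rho\\ \delta v\end{array}\right)=\left(\begin{array}{c}\delta\mu\\ \delta J\end{array}\right),\qquad \mathsf M=\left(\begin{array}{cc}h'&v\\ v&\rho\end{array}\right).
\end{equation}
For $v<c$ the matrix $\mathsf M$ is positive definite, and so is $\overline{\mathsf M^{-1}}$, which maps $(\delta\mu,\delta J)$ to $(\overline{\delta\rho},\overline{\delta v})$. At fixed $\overline\rho$ and $V_{\rm b}$, the mean velocity thus increases strictly with $J$, from zero to its value on the sonic profile. It can equal $v_{\rm i}$ exactly when $V_{\rm b}\le V_{\rm s}$, as claimed. By the implicit function theorem the solution is smooth in $s$ and $V_{\rm b}$ for $0\le V_{\rm b}<V_{\rm s}$.

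To prove (c) we use the conservation laws of (\ref{GP}),
\begin{eqnarray*}
\fl\partial_t\int|\Psi|^2dy+\partial_x\int\kappa^2\im(\Psi^*\Psi_x)\,dy=0,\\
\fl\partial_t\int\im(\Psi^*\Psi_x)\,dy+\partial_x\int\Big[\kappa^2|\Psi_x|^2-\frac{\kappa^2}4\partial_x^2|\Psi|^2+\frac\kappa2|\Psi|^4\Big]dy=-\partial_xV\int|\Psi|^2dy .
\end{eqnarray*}
Multiply them by $\ep$ times a smooth function of $s$, and integrate over $x$ and over the time interval. If (\ref{steady}) holds, the contributions of the two end times cancel in the limit. What remains is that $\rho v=J$ is constant and that $T=J^2/\rho+P$ satisfies $\partial_sT=-\rho V_{\rm b}W'$. By (\ref{eos}), $dT/d\rho=\rho G_J'$. Since $G_J'$ has a fixed sign just above and just below any density, small increments of $G_J$ and $T$ have a ratio tending to $1/\rho$, even at a sonic point. Hence $\partial_sG_J(\rho)=-V_{\rm b}W'$. Then $(\rho,v)$ solves (\ref{hyd}), which is impossible for $V_{\rm b}>V_{\rm s}$.

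\section{The laminar flow}

From now on $V_{\rm b}<V_{\rm s}$. The functions $\rho$, $v$ and $\phi=\phi_\rho$ refer to the hydraulic solution at height $V_{\rm b}\lambda(\tau)$. We correct this solution to all orders by writing
\[
\Psi_{\rm lam}=A(\tau,s,y)\exp\Big[\frac i\ep S(\tau,s)-\frac i{\ep^2}\int_0^\tau\mu\,d\tau'\Big],
\]
and expanding $A,S,\mu$ in powers of $\ep$, starting from $A_0=\phi$, $\partial_sS_0=v$ and the hydraulic value of $\mu$. The residual of (\ref{GP}) is
\begin{equation}\label{res}
\fl\mathcal E=\Big[\frac{\kappa^2}2(\partial_sS-i\ep\partial_s)^2-\frac12\nabla_y^2+V-\frac{\ep^2\kappa^2}8+\kappa|A|^2-\mu+\ep\partial_\tau S-i\ep^2\partial_\tau\Big]A .
\end{equation}
With $\varrho=\int|A|^2dy$ it satisfies the identity
\begin{equation}\label{ident}
\fl\im\int A^*\mathcal E\,dy=-\frac\ep2\,\mathcal C,\qquad \mathcal C=\ep\partial_\tau\varrho+\partial_s\int\kappa^2\big[|A|^2\partial_sS+\ep\,\im(A^*\partial_sA)\big]dy .
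\end{equation}

Suppose that $\mathcal E$, $\mathcal C$ and $\overline\varrho-\rho_{\rm i}$ are $O(\ep^j)$, as is the case for $j=1$. Let $e$ be the coefficient of $\ep^j$ in $\mathcal E$. Adding $\ep^j(A_j,S_j,\mu_j)$ removes it if
\[
L_-\im A_j=-\im e,\qquad L_+\re A_j=(\mu_j-v\,\partial_sS_j)\phi-\re e .
\]
The first equation has a solution orthogonal to $\phi$, because (\ref{ident}) gives $\langle\phi,\im e\rangle=0$. The second is always solvable. In terms of $\delta\rho=2\langle\phi,\re A_j\rangle$ and $\delta v=\partial_sS_j$, it gives the first row of (\ref{linhyd}) with a known source. Next, $\overline{\mathcal C}=\ep\partial_\tau\overline\varrho=O(\ep^{j+1})$, so the coefficient of $\ep^j$ in $\mathcal C$ has a periodic primitive. Removing this coefficient gives the second row of (\ref{linhyd}), with a known source and a free constant $\delta J$. Finally, the normalization prescribes $\overline{\delta\rho}$, and periodicity requires $\overline{\delta v}=0$. These two conditions determine $\mu_j$ and $\delta J$, since $\overline{\mathsf M^{-1}}$ is invertible. This completes the induction. We fix the constants of integration by $S_j(\tau,0)=0$.

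We keep the terms with $j<M$, where $M=8N$. On the wall $\mathcal E=-\frac12\nabla_y^2A$ is a polynomial in $\ep$ of degree less than $M$. Being $O(\ep^M)$, it vanishes. Therefore $\zeta=\mathcal E/A$ is smooth and $O(\ep^M)$ with all its derivatives.

The coefficients depend on $\tau$ only through $\lambda$ and its derivatives, so $\Psi_{\rm lam}$ is stationary after the ramp. At $\tau=0$ the amplitude $A$ is real and independent of $s$. It is then the Taylor polynomial of the profile of $\Psi_{\rm i}$, which is smooth in $\ep$ by the implicit function theorem. Thus $\|\Psi_{\rm lam}(0)-\Psi_{\rm i}\|_{H^2}\le C\ep^{M-1/2}$.

Let $n=|A|^2$ and let $\bu$ be the gradient of the phase of $\Psi_{\rm lam}$. With $\phi_{\rm i}=\phi_{\rho_{\rm i}}$, both $\bu$ and $\ln(n/\phi_{\rm i}^2)$ are smooth in $(\tau,s,y,\ep)$ up to the wall, and
\begin{equation}\label{cont}
\partial_tn+\nabla\cdot(n\bu)=-2n\,\im\zeta .
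\end{equation}
Setting $\Psi=\Psi_{\rm lam}(1+U)$ and $K=-(2n)^{-1}\nabla\cdot n\nabla$, we obtain the exact equation
\begin{equation}\label{nonlin}
i(\partial_t+\bu\cdot\nabla)U=KU+\kappa n(|1+U|^2-1)(1+U)+\zeta(1+U).
\end{equation}
We identify $U=a+i\theta$ with the column $(a,\theta)$, and allow complex entries for the purposes of Fourier analysis. Dropping $\zeta$ and the nonlinear terms gives the Bogoliubov equation
\begin{equation}\label{lin}
\fl i\partial_tU=\cB U,\qquad \cB=-i\bu\cdot\nabla+\sigma\left(\begin{array}{cc}K+2\kappa n&0\\0&K\end{array}\right),\qquad \sigma=\left(\begin{array}{cc}0&i\\-i&0\end{array}\right).
\end{equation}

We use the norms $\|U\|_j=\|\phi_{\rm i}U\|_{H^j}$ for $j=0,1,2$, with $\phi_{\rm i}U=0$ on the wall when $j\ge1$. We write $\cH_j$ for the corresponding spaces of functions of $y$ alone. Integration by parts shows that $\|U\|_1^2\simeq\int n(|\nabla U|^2+|U|^2)$. In terms of $\Psi_{\rm lam}U$, (\ref{lin}) is a Schr\"odinger equation with smooth terms of order zero, so it is well posed in all three norms.

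\section{The energetic criterion}\label{energetic}

The energy of a real perturbation $(a,\theta)$ is
\begin{equation}\label{Q}
Q=\int n\Big[\frac12|\nabla a|^2+\frac12|\nabla\theta|^2+2\kappa na^2+2a\,\bu\cdot\nabla\theta\Big]dx\,dy .
\end{equation}
After the ramp this is the second-order term of the GP energy at fixed chemical potential, up to $O(\ep^M)\|U\|_0^2$. We compare it with
\[
\cN^2=\int n\big(|\nabla a|^2+a^2+|\nabla\theta|^2\big)dx\,dy ,
\]
which vanishes only for a global phase rotation.

Long phonons need some care, because $\cN$ controls only the gradient of the phase. Let $\theta_\parallel(x)$ be the average of $\theta$ over $y$ with weight $\phi_{\rm i}^2$, and introduce
\[
Z=(a,\theta_\perp,\nu),\qquad \theta_\perp=\theta-\theta_\parallel,\qquad \nu=\partial_x\theta_\parallel .
\]
Since $L_-$ has a gap above its kernel, $\cN$ is equivalent to the norm of $Z$ whose Fourier component at wave number $k$ is
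\[
\fl |Z|_k^2=\int\phi_{\rm i}^2\big[|\nabla_ya|^2+|\nabla_y\theta_\perp|^2+(1+k^2)(|a|^2+|\theta_\perp|^2)\big]dy+|\nu|^2 .
\]
The form $Q$ is local in $Z$. Up to $O(\ep)\cN^2$ we may put $n=\phi^2$, $\bu=(v,0,0)$ and $\kappa=1$ in it. If we also freeze $(\tau,s)$, its Fourier component becomes
\begin{equation}\label{qk}
\fl q_k=\langle U,(\mathsf K+vk\sigma)U\rangle_\phi,\qquad \mathsf K=\phi^{-1}\left(\begin{array}{cc}L_++k^2/2&0\\0&L_-+k^2/2\end{array}\right)\phi ,
\end{equation}
where the scalar product has weight $\phi^2$. As a form in $Z$, with $ik\theta=\nu+ik\theta_\perp$, this is a polynomial in $k$. Its value at $k=0$ is
\[
\fl q_0=\langle\phi a,L_+\phi a\rangle+2v\,\re\big(\nu\langle\phi a,\phi\rangle\big)+\frac\rho2|\nu|^2+\frac12\int\phi^2|\nabla_y\theta_\perp|^2dy .
\]
By (\ref{eos}), the minimum of the first three terms over $a$ is $\frac12\rho(1-v^2/c^2)|\nu|^2$. Long waves thus have positive energy in any subsonic flow, whatever the value of $v_{\rm L}$. Short waves have positive energy because $k^2/2$ dominates $vk$. There are therefore $k_0>0$ and $k_1>2k_0$, independent of $(\tau,s)$, such that
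\begin{equation}\label{ends}
q_k\ge|Z|_k^2/C\qquad\mbox{for }|k|\le2k_0\mbox{ and for }|k|\ge k_1 .
\end{equation}

For $k\ne0$ we have $\mathsf K\ge k^2/2$. The operator $\mathsf K^{-1}\sigma$ is then compact, injective and self-adjoint on $\cH_1$ for the scalar product $\langle\cdot,\mathsf K\,\cdot\rangle_\phi$. So $\sigma\mathsf K$ has a complete set of eigenvectors $e_m^\pm$, with eigenvalues $\pm\omega_m$, where $\omega_m\ge k^2/2$. We normalize them by $\langle e_m^\pm,\sigma e_m^\pm\rangle_\phi=\pm1$. For $U=\sum\gamma_m^\pm e_m^\pm$,
\begin{equation}\label{modes}
q_k=\sum_{m,\pm}(\omega_m\pm vk)|\gamma_m^\pm|^2 .
\end{equation}

We pass from the frozen forms to the whole ring with a version of G\aa rding's inequality.

\medskip\noindent{\bf Lemma.} {\it Consider a bounded quadratic form in $Z$ which is the sum of a local part and of an integral operator on $L^2$ with kernel $\Gamma(\ep x,x-x')$, rapidly decreasing in $x-x'$. Let both parts depend smoothly on $s=\ep x$. If the Fourier components of all the frozen forms are at least $|Z|_k^2/C$, then the form is at least $\cN^2/C'$ for small $\ep$.}
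\medskip

To see this, take a partition of unity $\sum_j\chi_j(x)^2=1$ on intervals of length of order $\ep^{-1/2}$, with $|\chi_j'|\le C\ep^{1/2}$. Replacing the form at $Z$ by the sum of its values at $\chi_jZ$ costs $O(\ep^{1/2})\cN^2$. Indeed, each extra term in the local part contains $\chi_j'$, and the kernel is multiplied by $\sum_j\chi_j(x)\chi_j(x')=1+O(\ep^{1/2}|x-x'|)$. Freezing $s$ in each interval costs the same amount. Each frozen form is diagonal in $k$, and summing the lower bounds over $j$ proves the lemma.

If $v<v_{\rm L}$ everywhere, (\ref{modes}) and compactness extend (\ref{ends}) to all $k$, and the lemma gives $Q\ge\cN^2/C$. Suppose instead that $\omega_1<vk$ at some $s_0$ and $k>0$. Take the real part of $e^{ikx}e_1^-$ times a smooth envelope of length $\Lambda$. Its frozen energy is a negative multiple of $\Lambda$ plus $O(1)$. For a fixed large $\Lambda$, it has $Q<0$ wherever it is placed in a small fixed angular neighbourhood of $s_0$. This neighbourhood holds $R/C$ such packets with disjoint supports, and $Q$ is negative on their span. This proves the statements about the energy in (b).

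\section{The failure of the Landau criterion}\label{failure}

We now show that the directions of negative energy cannot grow. The physical reason is contained in (\ref{ends}). In a subsonic flow all the modes of negative energy have $|k|>2k_0$. At each such point $(s,k)$ of phase space, a gap $2\omega_1\ge k^2$ separates the modes of positive norm from those of negative norm. A slowly varying barrier should therefore conserve the number of quasiparticles of negative energy. Adding a suitably weighted count of them to $Q$ should give a conserved quantity that is positive.

We construct this quantity to all orders in $\ep$. We borrow the formal resolvent from space-adiabatic perturbation theory \cite{nenciu,panati} and combine it with the Helffer-Sj\"ostrand formula \cite{dimassi}. No assumption on crossings between the branches $\omega_m$ is needed.

For an operator-valued function $p(s,k)$ define $\Op(p)\,e^{ikx}U_0=e^{ikx}p(\ep x,k)U_0$. Products of such operators correspond to the formal series
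\begin{equation}\label{sharp}
b\,\#\,p=\sum_{l\ge0}\frac{(-i\ep)^l}{l!}\,\partial_k^lb\;\partial_s^lp .
\end{equation}
We have $\cB=\Op(b)$, where $b$ is a polynomial in $k$ with an expansion $\sum\ep^jb_j$ and
\[
b_0=vk+\sigma\mathsf K .
\]
The part of $b$ that is of second order in $y$ can be taken to be $-\sigma(2\phi_{\rm i}^2)^{-1}\nabla_y\cdot\phi_{\rm i}^2\nabla_y$, which is independent of $\tau,s,k,\ep$. All other coefficients are bounded from $\cH_1$ to $\cH_0$.

By (\ref{ends}) and (\ref{modes}), there is $E_0>0$ such that all the energies $\omega_m\pm vk$ exceed $2E_0$ when $k_0\le|k|\le2k_0$ or $|k|\ge k_1$. Choose a smooth real function $f$ with
\begin{equation}\label{f}
f(E)=0\ \mbox{ for }E\ge E_0,\qquad E+f(E)\ge E_0/2\ \mbox{ for all }E .
\end{equation}
Near any point $(\tau,s,k)$ with $|k|>k_0$, a fixed closed interval lies strictly between the eigenvalues $vk-\omega_m$ and the eigenvalues $vk+\omega_m$ of $b_0$. Take a smooth function $F$ on the real line with
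\begin{equation}\label{F}
\fl F(z)=f(z)\ \mbox{ above this interval},\qquad F(z)=-f(-z)\ \mbox{ below it}.
\end{equation}
It has compact support. Let $\tilde F$ be an almost analytic extension, that is, a smooth compactly supported extension to complex $z$ with $\partial_{\bar z}\tilde F=O(|\im z|^l)$ for every $l$.

For nonreal $z$, let $g(z)=\sum\ep^jg_j(z)$ be the inverse of $z-b$ for the product (\ref{sharp}). Left and right inverses exist order by order, and they agree by associativity. Each $g_j$ is a finite sum of products of $g_0=(z-b_0)^{-1}$ and derivatives of the $b_i$. Self-adjointness bounds $g_0$ on $\cH_1$ by $C/|\im z|$. For bounded $z$ the same bound holds from $\cH_0$ to $\cH_2$, as one sees by applying the resolvent identity twice at the point $vk$, where $g_0=-\mathsf K^{-1}\sigma$. Thus every derivative of $g_j$ is bounded by a power of $1/|\im z|$, and
\begin{equation}\label{HS}
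p_j=-\frac1\pi\int\partial_{\bar z}\tilde F(z)\,g_j(z)\,d^2z
\end{equation}
is a smooth function of $(\tau,s,k)$, with values in the bounded operators from $\cH_0$ to $\cH_2$.

We use two standard properties of this integral (chapter 8 of \cite{dimassi}). It gives $p_0=F(b_0)$. It also vanishes, by Stokes' theorem, whenever $g_j$ is holomorphic near the support of $F$. Two admissible choices of $F$ agree near the spectrum of $b_0$, so they give the same $p_j$. The local definitions therefore fit together. For the same reason $p_j=0$ when $k_0<|k|\le2k_0$ or $|k|\ge k_1$. We can then extend $p_j$ smoothly by zero across $k=0$, where the gap closes. This is the step that requires a subsonic flow.

Since $b\,\#\,g=zg-1=g\,\#\,b$, the series $p=\sum\ep^jp_j$ satisfies $b\,\#\,p=p\,\#\,b$. For $\Pi=\Op(\sum_{j<M}\ep^jp_j)$ this implies
\begin{equation}\label{comm}
\|[\cB,\Pi]U\|_0\le C\ep^M\|U\|_1 .
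\end{equation}
Indeed, $\Pi$ has a kernel of the form $\Gamma(\ep x,x-x')$, rapidly decreasing in $x-x'$, which acts on periodic functions on the line. For $\cB\Pi$, formula (\ref{sharp}) is the Leibniz rule. For $\Pi\cB$ it follows by Taylor expansion of the coefficients of $\cB$ at $\ep x'$ about $\ep x$. The remainder is $O(\ep^M(1+|x-x'|)^M)$, which is integrable against the kernel. All terms of order less than $M$ cancel. The part of second order in $y$ has constant coefficients and leaves no remainder, which gives the norm $\|U\|_1$ in (\ref{comm}).

With $\Sigma(U,U')=\int nU^\dagger\sigma U'\,dx\,dy$, the adiabatic invariant is
\begin{equation}\label{inv}
\cF=Q+\re\Sigma(U,\Pi U)+\ep^{2N}\int n|U|^2dx\,dy .
\end{equation}
The last term takes care of the global phase. We claim that, for real solutions of (\ref{lin}),
\begin{equation}\label{claim}
\cF\simeq\cN^2+\ep^{2N}\|U\|_0^2,\qquad \Big|\frac{d\cF}{dt}\Big|\le C\beta(t)\,\cF,
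\end{equation}
where $\beta=\ep^2$ during the ramp and $\beta=\ep^N$ afterwards.

We begin with positivity. Let $\chi(k)$ be smooth, with compact support away from zero, and equal to one near the set $2k_0\le|k|\le k_1$. The filtered field $U_\chi=\chi(-i\partial_x)U$ has Fourier components $\chi(k)\,(a,\theta_\perp+\nu/ik)$. It is thus obtained from $Z$ by a smooth multiplier, and $\|U_\chi\|_0\le C\cN$. We have $\Pi U=\Pi U_\chi$. Moreover, the $l$-th Fourier coefficient in $s$ of a smooth symbol shifts $k$ by $\ep l$ and decreases faster than any power of $l$. Hence
\begin{equation}\label{filter}
\Sigma(U,\Pi U)=\Sigma(U_\chi,\Pi U_\chi)+O(\ep^M)\|U\|_0^2,
\end{equation}
and the first term on the right is $O(\cN^2)$. The same holds with $\partial_\tau\Pi$ in place of $\Pi$.

Up to $O(\ep)\cN^2$, the form $Q+\re\Sigma(U_\chi,\Pi U_\chi)$ is of the type considered in the lemma. By (\ref{modes}) and (\ref{F}), its frozen Fourier component for $k_0<|k|\le k_1$ is
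\begin{equation}\label{lifted}
\fl q_k+\langle U,\sigma p_0U\rangle_\phi=\sum_{m,\pm}\big[\omega_m\pm vk+f(\omega_m\pm vk)\big]|\gamma_m^\pm|^2 .
\end{equation}
By (\ref{f}) each bracket is at least $\omega_m/C$, so the sum is at least $|Z|_k^2/C'$. For all other $k$ we have $p_0=0$, and (\ref{ends}) applies. The lemma now gives the first half of (\ref{claim}).

For the second half we differentiate the three terms of (\ref{inv}). Equation (\ref{lin}) gives
\[
\frac{\delta Q}{\delta a}=-2n\,\partial_t\theta,\qquad \frac{\delta Q}{\delta\theta}=2n\,\partial_ta-2a\,\nabla\cdot(n\bu).
\]
Thus $dQ/dt$ is the derivative of the coefficients of $Q$, which is $O(\beta)\cN^2$, plus the term $-2\int a\,\partial_t\theta\,\nabla\cdot(n\bu)$. By (\ref{cont}), $n^{-1}\nabla\cdot(n\bu)$ and its gradient are $O(\beta)$. Inserting $\partial_t\theta=-\bu\cdot\nabla\theta-(K+2\kappa n)a$ and integrating by parts once shows that this term is also $O(\beta)\cN^2$.

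Next, $K$ is symmetric for the weight $n$, and by (\ref{cont}) the transport term preserves this weight up to $O(\ep^M)$. It follows that
\begin{eqnarray}
\frac d{dt}\Sigma(U,\Pi U)=\Sigma\big(U,(\ep^2\partial_\tau\Pi+i[\cB,\Pi])U\big)+O(\ep^M)\|U\|_0^2,\label{dS}\\
\frac d{dt}\int n|U|^2=-4\int\kappa n^2a\theta+O(\ep^M)\|U\|_0^2 .\label{L2}
\end{eqnarray}
By (\ref{comm}) and (\ref{filter}), the right side of (\ref{dS}) is at most $C\beta\cN^2+C\ep^M\|U\|_1^2$, since $\partial_\tau\Pi=0$ after the ramp. We also have $\|U\|_1^2\le C\ep^{-2N}\cF$. The main term of (\ref{L2}) contributes at most $C\ep^{2N}\cN\|U\|_0\le C\ep^N\cF$. This proves (\ref{claim}).

After the ramp $\cB$ is independent of time, and (\ref{claim}) gives $|\im\omega|\le C\ep^N$ for all its eigenvalues. This completes (b). The integral of $\beta$ up to $t=R^N$ is at most two. Over this whole time $\cF$ therefore changes by a bounded factor, and
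\begin{equation}\label{H1}
\|U(t)\|_1\le C\ep^{-N}\|U(t')\|_1,\qquad 0\le t'\le t\le R^N .
\end{equation}

\section{Absence of phase slips}

To exclude vortices we need a pointwise bound, and hence one more derivative. We obtain it from a modified energy, in the manner of \cite{ptv}. For a solution of (\ref{lin}), elliptic regularity gives $\|U\|_2\simeq\|\dot U\|_0+\|U\|_1$, where $\dot U=\partial_tU$. The function $\dot U$ solves the same equation with a source of norm at most $C\|U\|_1$, because the second-order part of $\cB$ does not depend on time. Apply (\ref{L2}) to $\dot U$. In the term $-4\int\kappa n^2\dot a\dot\theta$, the factor $\dot\theta$ equals $-Ka$ up to a function of norm $O(\|U\|_1)$, and
\[
4\int\kappa n^2\dot a\,Ka=\frac d{dt}\int\kappa n^2|\nabla a|^2+O(\|U\|_1\|U\|_2).
\]
Consequently
\[
\Big|\frac d{dt}\int\big(n|\dot U|^2-\kappa n^2|\nabla a|^2\big)\Big|\le C\|U\|_1\|U\|_2+C\ep^M\|U\|_2^2 .
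\]
Integrating over a time of at most $\ep^{-N}$ and using (\ref{H1}), we find
\begin{equation}\label{H2}
\|U(t)\|_2\le C\ep^{-2N}\|U(t')\|_2,\qquad 0\le t'\le t\le R^N .
\end{equation}

We return to the exact equation (\ref{nonlin}). In three dimensions $H^2$ is an algebra and controls the supremum, with constants independent of the length of the ring. The solution therefore exists as long as $\|U\|_2$ stays finite. Since $n/\phi_{\rm i}^2$ is smooth, the terms of (\ref{nonlin}) that were omitted in (\ref{lin}) have norm at most $C(\|U\|_2^2+\ep^{M-1/2})$ while $\|U\|_2\le1$. Initially $\|U\|_2\le C\ep^{6N}$. Let $Y(t)$ be the supremum of $\|U\|_2$ up to the time $t\le R^N$. Duhamel's formula and (\ref{H2}) give
\[
Y\le C\big(\ep^{4N}+\ep^{5N-1/2}+\ep^{-3N}Y^2\big).
\]
As long as $Y\le3C\ep^{4N}$, the right side is at most $2C\ep^{4N}$ for small $\ep$. By continuity this bound holds up to $t=R^N$, which proves (a).

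In particular $|U|\le CR^{-4N}/\phi_{\rm i}$. The wave function thus has no zeros outside a layer of thickness $O(R^{-4N})$ at the wall, even in the dilute region beyond the Thomas-Fermi surface, and its winding number remains $\ell$.

\section{The harmonic trap}

It remains to prove (d). The scaling $v_{\rm L}/c\sim h^{-1/3}$ for a harmonic trap is known from the theory of surface modes \cite{anglin,crepin}. We need only the upper bound, and include a short proof. Let $h$ be large and let $D$ contain the ellipse $V_{\rm tr}\le2h$. The constants in the next two paragraphs are independent of $h$ and $D$.

The pressure is the maximum over $w$ of $\int[(h-V_{\rm tr})w^2-\frac12w^4-\frac12|\nabla_yw|^2]dy$. Dropping the gradient term gives $P\le Ch^3$. A trial function $\sqrt h\,w_0(y/\sqrt h)$, with $w_0$ fixed, small and supported in $V_{\rm tr}<1$, gives $P\ge h^3/C$. Since $\rho=dP/dh$ is increasing, $\rho(h)\le Ch^2$ and $\rho(h/2)\ge h^2/C$. The concavity of $\ln\rho$ then yields
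\[
c^{-2}=\frac{d\ln\rho}{dh}\le\frac2h\ln\frac{\rho(h)}{\rho(h/2)}\le\frac Ch .
\]

Now take a disc of radius $d=h^{-1/6}$ and centre $y_0$ which touches the ellipse $V_{\rm tr}=h$ from outside. In it $0\le V_{\rm tr}-h\le Ch^{1/3}$ and $\frac12\nabla_y^2\phi\ge\phi^3$. The function $2d/(d^2-|y-y_0|^2)$ satisfies the opposite inequality and diverges at the edge, so it bounds $\phi$ from above. Thus $\phi^2\le Ch^{1/3}$ in the concentric disc of radius $d/2$. A normalized bump $w$ in that disc has $\langle w,L_\pm w\rangle\le Ch^{1/3}$. The mode expansion of section \ref{energetic} shows that $\omega_1$ is the minimum of $\langle U,\mathsf KU\rangle_\phi/|\langle U,\sigma U\rangle_\phi|$. The choice $U=(w,-iw)/\phi$ gives $\omega_1\le k^2/2+Ch^{1/3}$. At $k=h^{1/6}$ we obtain
\begin{equation}\label{ratio}
v_{\rm L}\le Ch^{1/6},\qquad v_{\rm L}/c\le Ch^{-1/3}.
\end{equation}

Fix $D$ and a density $\rho_{\rm t}$ for which $c/v_{\rm L}$ is as large as desired, and take any $v_{\rm t}$ between $c(\rho_{\rm t})/2$ and $c(\rho_{\rm t})$. For every $V_{\rm b}>0$, the first two equations in (\ref{hyd}) define a strictly subsonic profile with these values at $s=0$. We take its averages as $\rho_{\rm i}$ and $v_{\rm i}$. Then $\rho_{\rm i}\ge\rho_{\rm t}$, $v_{\rm i}\le v_{\rm t}<c(\rho_{\rm i})$, and $V_{\rm b}<V_{\rm s}$, so (a) applies.

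Finally, $v_{\rm i}\to0$ as $V_{\rm b}\to\infty$, whereas $v_{\rm L}(\rho_{\rm i})$ stays away from zero. To see the latter, let $E_+$ be the lowest eigenvalue of $L_+$. The minimum principle for $\omega_1$ gives $v_{\rm L}^2\ge E_+/2$. Pairing $L_+\partial_h\phi=\phi$ with the positive eigenfunction gives $E_+\ge1/\sup_y\partial_h\ln\phi$. This supremum is finite, and it does not increase with $h$, by (\ref{logc}) with $y'=y''$. For large $V_{\rm b}$ the initial flow is therefore slower than the Landau velocity, and the Landau threshold is crossed during the ramp. This proves (d).

\section{Conclusions}

For a long smooth barrier, the GP equation in a torus has a critical height $V_{\rm s}$, given by the sonic profile (\ref{sonic}) with the initial mean density and circulation. Below it the current survives for longer than any power of the barrier length, and above it no steady laminar flow carries the same circulation. We close with two questions.

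1) Is the instability energetic or dynamical? The two notions lead to different thresholds. The local Landau criterion proposed in \cite{pcs} is exact for the energy. Any dynamical instability that accompanies it, however, is slower than every power of the inverse barrier length. The sound speed, which \cite{pcs} regarded as an approximation to the surface-mode velocity, is thus the actual limit of the steady flow in this regime. This is consistent with the threshold found numerically in \cite{piazza_2011}, and the theorem shows that it persists when the two velocities are far apart. The Feynman velocity does not enter either threshold.

2) How far does this picture extend? The theorem is asymptotic at fixed cross section, and we have not estimated how long the barrier must be for a given trap. It does not apply to the experiment \cite{nist_2011}, which has $\ell=1$ and is not hydrodynamic. It also requires a smooth potential and very weak initial noise. Roughness on the scale of the surface modes, or a thermal cloud, may destroy the invariant (\ref{inv}) and make $v_{\rm L}$ relevant again. Finally, part (c) shows that steady laminar flow ends at $V_{\rm s}$, but does not describe what replaces it. A derivation of the vortex nucleation seen in simulations beyond that point remains an open problem.

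\end{document}
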